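# How fast must memory fade? Sharp thresholds for the Bohl–Perron theorem and Wiener's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bohl–Perron theorem equates input–output stability with internal stability. For equations with infinite delay, Braverman and Karabash proved it when memory fades exponentially. We determine how slowly memory may fade. For Volterra kernels whose rows and columns are uniformly summable against a weight $w$, the $\ell^p$ Bohl–Perron theorem ($1\le p<\infty$) holds if and only if
$$\sum_{n\ge2}\frac{\log w(n)}{n\log^2 n}=\infty .$$
Among admissible weights, the same condition characterizes those for which the weighted Schur algebra satisfies Wiener's lemma. This replaces the polynomial growth hypothesis of Barnes, Gröchenig–Leinert and Tessera by a necessary and sufficient one, and answers Tessera's question on logarithmic weights negatively. We also find the exact range of the $(\ell^p,\ell^q)$ Bohl–Perron theorem for polynomially fading memory, and solve the Braverman–Karabash problem on exponential stability in the non-fading phase space.

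## 1. Introduction

### 1.1 Setting

Let $X$ be a Banach space. We write $|\cdot|$ for the norms of $X$ and $\mathcal L(X)$. Consider
$$x(n)=\sum_{k=-\infty}^{n-1}K(n,k)x(k)+f(n),\qquad n\in\mathbb N=\{1,2,\dots\},\tag{1}$$
with $K(n,k)\in\mathcal L(X)$.

A *weight* is a nondecreasing function $w:[0,\infty)\to[1,\infty)$. It is *admissible* if $\rho=\log w$ is continuous and concave, $\rho(0)=0$, and $\rho(t)/t\to0$ as $t\to\infty$. Admissible weights are submultiplicative. Define two classes of kernels:
$$\mathcal R_w:\ \sup_n\sum_k|K(n,k)|w(n-k)<\infty;\qquad
\mathcal S_w:\ K\in\mathcal R_w\ \text{ and }\ \sup_k\sum_n|K(n,k)|w(n-k)<\infty .$$
For scalar kernels, $K\in\mathcal R_w$ means that the coefficients of (1) are uniformly bounded on the phase space with norm $\sup_{j}|\varphi(-j)|/w(j)$.

Equation (1) is *$(p,q)$-stable* if, for every $f\in\ell^p$, the solution with $x(k)=0$ for $k\le0$ lies in $\ell^q$. It is *uniformly asymptotically stable* (UAS) if there is a sequence $\eta(N)\to0$ such that
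$$|x(n)|\le\eta(n-\tau)\sup_{k\le\tau}|x(k)|\qquad(n>\tau\ge0)$$
whenever $x$ has bounded history and solves the homogeneous equation for $n>\tau$. It is *uniformly stable* if this holds with a bounded $\eta$, and *uniformly exponentially stable* (UES) if it holds with $\eta(N)=Ce^{-\nu N}$, $\nu>0$.

The corresponding matrix algebras are defined as follows. Let $(\Lambda,d)$ be a metric space of polynomial growth:
$$\#\{j:d(i,j)\le r\}\le C_0(1+r)^\kappa\qquad(i\in\Lambda,\ r\ge0).\tag{2}$$
The *weighted Schur class* $\mathcal A_w$ consists of the complex matrices on $\Lambda$ with
$$\|A\|_{\mathcal A_w}=\max\Big\{\sup_i\sum_j|A(i,j)|w(d(i,j)),\ \sup_j\sum_i|A(i,j)|w(d(i,j))\Big\}<\infty .$$
For admissible $w$ it is a unital Banach $*$-algebra.

### 1.2 Previous results

Braverman and Karabash [BK1] proved that for $w(t)=e^{\gamma t}$, $\gamma>0$, and $K\in\mathcal R_w$, exponential stability is equivalent to $(p,q)$-stability whenever
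$$1\le p\le q\le\infty,\qquad(p,q)\ne(1,\infty).\tag{3}$$
They showed that this fails for $w=1$, and asked for a criterion in that non-fading case [BK1, Problem 1]. In [BK2] they found one for convolution equations and left the time-varying case open.

Barnes [Ba] proved spectral invariance for Schur classes with power weights. Gröchenig and Leinert [GL] proved that $\mathcal A_w$ on $\mathbb Z^m$ is symmetric and inverse-closed in $B(\ell^2)$ if $w$ is admissible and
$$w(t)\ge c(1+t)^\delta\quad\text{for some }c,\delta>0.\tag{4}$$
Sun [Su] treated more general index sets. Under (4), Tessera [T1] proved that on doubling spaces, being bounded below on $\ell^p$ does not depend on $p$. For $w=1$ these statements fail [T1, T2]. Tessera asked whether his theorem holds on $\mathbb Z$ for logarithmic weights [T1, §1.4].

Under the different hypothesis that the suprema of the diagonals are summable, no weight is needed [GKW, Bas, SS]. Membership in $\mathcal A_w$ does not imply that hypothesis when $w$ grows slowly.

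### 1.3 New results

Put $N_j=2^{2^j}$. Our condition on the weight is
$$\sum_{n\ge2}\frac{\log w(n)}{n\log^2n}=\infty,\qquad\text{equivalently}\qquad\sum_{j\ge0}2^{-j}\log w(N_j)=\infty.\tag{D}$$
The two forms agree because $w$ is monotone and $\sum_{N_j\le n<N_{j+1}}(n\log^2n)^{-1}\asymp2^{-j}$.

Condition (D) is strictly weaker than (4). A weight equal to $t^{1/(\log\log t)^\beta}$ for large $t$ satisfies (D) exactly when $\beta\le1$. Powers of the logarithm fail (D), and so does $\exp((\log t)^\beta)$ for $0<\beta<1$.

**Theorem A.** *Let $w$ be a weight and $1\le p<\infty$. The following are equivalent.*

- *(a) $w$ satisfies (D).*
- *(b) For every $X$ and every $K\in\mathcal S_w$, equation (1) is $(p,p)$-stable if and only if it is UAS.*
- *(c) Every $(p,p)$-stable scalar equation with $0\le K\in\mathcal R_w$ is UAS.*

*If (D) fails, there is a scalar kernel $0\le K\in\mathcal S_w$ which is a strict contraction on $\ell^p$ and for which (1) is not even uniformly stable.*

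**Theorem B.** *Let $\Lambda$ satisfy (2) and contain an infinite sequence of distinct points with bounded consecutive distances; for example, $\Lambda=\mathbb Z^m$. For a weight $w$, the following are equivalent.*

- *(a) $w$ satisfies (D).*
- *(b) Every $A\in\mathcal A_w$ that is bounded below on one $\ell^p$, $1\le p\le\infty$, is bounded below on all of them.*
- *(c) The $\ell^p$-spectrum of every $A\in\mathcal A_w$ is independent of $p\in[1,\infty]$.*

*If $w$ is admissible, these are also equivalent to each of the following.*

- *(d) $\mathcal A_w$ is inverse-closed in $B(\ell^2)$.*
- *(e) $\mathcal A_w$ is symmetric, that is, every $A^*A$ has nonnegative spectrum in $\mathcal A_w$.*
- *(f) Every $A\in\mathcal A_w$ that is bounded below on some $\ell^p$ has a left inverse in $\mathcal A_w$.*

If we drop both positivity and the column condition, or allow $p<q$, the threshold becomes polynomial.

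**Theorem C.** *Let $w(t)=(1+t)^\alpha$ with $\alpha>0$, and assume (3).*

- *(i) $(p,q)$-stability implies UAS throughout $\mathcal R_w$ if and only if $\alpha\ge1/p$.*
- *(ii) UAS implies $(p,q)$-stability throughout $\mathcal R_w$ if and only if $\alpha>1/q$.*
- *(iii) The two properties are equivalent throughout $\mathcal S_w$ if and only if $\alpha\ge1/p-1/q$.*

*The positive statements hold for every $X$, and the counterexamples are scalar.*

Finally, consider the general equation of [BK1],
$$x(n+1)=L(n)x_n+f(n),\qquad n\ge0.\tag{5}$$
Here $x_n=(x(n+m))_{m\le0}$, and each $L(n)$ is a bounded operator from the non-fading space $\mathcal B^0=\ell^\infty(\mathbb Z_{\le0};X)$ to $X$. Let $Q_k$ be the projection of $\mathcal B^0$ onto the coordinates $m\le-k$.

**Theorem D.** *Assume (3). Equation (5) is UES if and only if it is $(p,q)$-stable and, for some $C,\nu>0$,*
$$\|L(n)Q_k\|\le Ce^{-\nu k}\qquad(0\le k\le n).\tag{6}$$

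### 1.4 Methods and notation

Localizing a matrix and moving the exponent in small steps is a technique from [ABK, SS, T1]. We let the steps shrink, and (D) is exactly what makes their total length infinite.

The matching counterexample combines three known objects: the averaging operator of a binary tree (compare Kalton's example in [T1]), the van Emde Boas layout of that tree [Pr], and the pattern of weights in Kakutani's shift [Ri].

For a matrix $A$, write $|A|$ for the matrix of norms of its entries and $\|A\|_p$ for its operator norm on $\ell^p$. Put
$$\lambda_p(A)=\inf_{\|x\|_p=1}\|Ax\|_p .$$
Let $A_{[n]}$ be $A$ with the entries at distance greater than $n$ from the diagonal replaced by zero.

For equation (1), we also write $K$ for the matrix $(K(n,k))_{n,k\in\mathbb N}$, with zeros for $k\ge n$. Put $T=I-K$, and let $R$ be its lower triangular inverse. By the closed graph theorem, $(p,q)$-stability means that $R:\ell^p\to\ell^q$ is bounded. The restrictions of $T$ and $R$ to any interval of indices are mutually inverse.

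## 2. Condition (D) makes lower bounds independent of the exponent

In this section $\Lambda$ satisfies (2) and may be finite. Matrices have entries in $\mathcal L(X)$.

**Lemma 1.** *There are $n_0$ and $D>0$, depending only on $C_0$ and $\kappa$, such that for $n\ge n_0$, $B=B_{[n]}$ and $p,q\in[1,\infty]$,*
$$\lambda_q(B)\ge n^{-D|1/p-1/q|}\lambda_p(B)-\frac8n\,\big\||B|\big\|_q .$$

*Proof.* Define functions of $t\in\Lambda$ by
$$e_i(t)=e^{-d(i,t)/n^2},\qquad v_i(t)=(e_i(t)-e^{-n})_+ .$$
By (2), for $n\ge n_0$,
$$\|e_i-v_i\|_q\le\sum_t\min(e_i(t),e^{-n})\le e^{-n/2}\sum_te_i(t)^{1/2}\le Cn^{2\kappa}e^{-n/2}\le\tfrac12 .$$
Since $\|e_i\|_q\ge1$, it follows that $\|v_i\|_q\ge\frac12\|e_i\|_q$. If $d(i,j)\le n$, then $|v_i-v_j|\le|e_i-e_j|\le(2/n)e_i$ pointwise. Hence the unit vectors $u_i=v_i/\|v_i\|_q$ satisfy
$$\|u_i-u_j\|_q\le\frac{2\|v_i-v_j\|_q}{\|v_i\|_q}\le\frac8n\qquad(d(i,j)\le n).$$

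Given $x\in\ell^q$, put $y_t(i)=u_i(t)x(i)$. Then
$$(By_t)(i)=u_i(t)(Bx)(i)+\sum_j\big(u_j(t)-u_i(t)\big)B(i,j)x(j).\tag{7}$$
Both $y_t$ and $By_t$ are supported within distance $n^3+n$ of $t$. For suitable $D$, this ball has at most $n^D$ points. Comparing the $\ell^p$ and $\ell^q$ norms on it gives
$$n^{-D|1/p-1/q|}\lambda_p(B)\|y_t\|_q\le\|By_t\|_q .$$
Take the $\ell^q$ norm in $t$. The left side becomes $n^{-D|1/p-1/q|}\lambda_p(B)\|x\|_q$. On the right, apply Minkowski's inequality to (7), first in $t$ and then in $i$. This gives the bound $\|Bx\|_q+(8/n)\||B|\|_q\|x\|_q$. ∎

**Proposition 2.** *Let $w$ satisfy (D), and let $J\subset[0,1]$ be an interval. Suppose that*
$$\big\||A|\big\|_r\le M,\qquad\|A-A_{[n]}\|_r\le M/w(n)\qquad(1/r\in J,\ n\ge1).\tag{8}$$
*If $\lambda_p(A)\ge\lambda>0$ for one $p$ with $1/p\in J$, then $\lambda_q(A)\ge\lambda'>0$ for all $q$ with $1/q\in J$. The constant $\lambda'$ depends only on $\lambda,M,w,C_0,\kappa$.*

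*Proof.* Apply Lemma 1 to $A_{[n]}$ and use (8). For $1/r,1/s\in J$ and $n\ge n_0$,
$$\lambda_s(A)\ge n^{-D|1/r-1/s|}\lambda_r(A)-\frac{10M}{\min(n,w(n))}.\tag{9}$$
Put $b_j=\min(N_j,w(N_j))$. By (D),
$$\sum_j2^{-j}\log b_j=\sum_j\min\big(\log2,\ 2^{-j}\log w(N_j)\big)=\infty .$$
In particular $b_j$ increases to infinity. Fix $j_0$ with $N_{j_0}\ge n_0$. For $k\ge0$, define
$$j(k)=\min\{j\ge j_0:\ b_j\ge40M\,4^k/\lambda\},\qquad h_k=2^{-j(k)}/D .$$
If $\lambda_r(A)\ge4^{-k}\lambda$ and $|1/r-1/s|\le h_k$, then (9) with $n=N_{j(k)}$ gives
$$\lambda_s(A)\ge\tfrac12\,4^{-k}\lambda-\tfrac14\,4^{-k}\lambda=4^{-k-1}\lambda .$$

The steps $h_k$ have infinite total length, because
$$2D\sum_kh_k=\sum_k\sum_{j\ge j(k)}2^{-j}
=\sum_{j\ge j_0}2^{-j}\,\#\Big\{k\ge0:4^k\le\frac{\lambda b_j}{40M}\Big\}
\ge\sum_{j\ge j_0}2^{-j}\log_4\frac{\lambda b_j}{40M}=\infty .$$
Choose $k_*$ with $\sum_{k<k_*}h_k\ge1$. Every point of $J$ can be reached from $1/p$ in $k_*$ steps, so $\lambda'=4^{-k_*}\lambda$ works. ∎

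**Corollary 3.** *If $w$ satisfies (D) and $T=I-K$ satisfies (8), then (1) is $(p,p)$-stable either for all $p$ with $1/p\in J$ or for none.*

*Proof.* Let $T^{(m)}$ be the restriction of $T$ to $\{1,\dots,m\}$. Then $(p,p)$-stability is equivalent to $\inf_m\lambda_p(T^{(m)})>0$. The matrices $T^{(m)}$ satisfy (8) uniformly, so Proposition 2 applies with constants independent of $m$. ∎

## 3. A counterexample whenever (D) fails

**Proposition 4.** *Suppose $w$ fails (D), and let $1\le p<\infty$. There are $\gamma>1$ and a scalar kernel $0\le K\in\mathcal S_w$, supported in $\mathbb N\times\mathbb N$, such that:*

1. *$K$ is block diagonal with finite blocks, and each column has at most one nonzero entry;*
2. *$\|K\|_p<1$;*
3. *$\|K^n\|_\infty\ge\gamma^n$ for all $n$;*
4. *equation (1) is not uniformly stable.*

*Proof.* **The trees.** Let $\mathcal T_j$ be the complete binary tree with levels $1,\dots,2^j$, with its leaves at level 1. It has $N_j-1$ vertices. Cutting $\mathcal T_{j+1}$ between levels $2^j$ and $2^j+1$ leaves $N_j$ lower copies of $\mathcal T_j$ and one upper copy.

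Order the vertices recursively: list the lower copies one after another, and then the upper copy, each in its own order. Every child then precedes its parent. Place $\mathcal T_0,\mathcal T_1,\dots$ on consecutive intervals of $\mathbb N$ using these orders.

Let $\nu(h)$ be the exponent of 2 in the integer $h$. We claim that
$$\text{an edge between levels }h\text{ and }h+1\text{ has length less than }N_{\nu(h)+1}.\tag{10}$$
Argue by induction on $j$. In $\mathcal T_{j+1}$, the case $h=2^j$ holds because the whole tree has fewer than $N_{j+1}$ vertices. Every other edge lies in a copy of $\mathcal T_j$, where its level is $h$ or $h-2^j$. In the second case $\nu(h-2^j)=\nu(h)$. This proves (10).

**The coefficients.** Choose $c$ with $1<2c<2^{1/p}$. For $C\ge1$ put
$$\varepsilon_i=\min\{1,\ C/w(N_{i+1})\},\qquad s=\sum_{i\ge0}2^{-i}\log(1/\varepsilon_i).$$
Since (D) fails, dominated convergence gives $s\to0$ as $C\to\infty$. Fix $C$ so that $\gamma:=2ce^{-s}>1$.

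Put $a_h=\varepsilon_{\nu(h)}$. At most $n2^{-i}$ integers $h\in[1,n]$ have $\nu(h)=i$. Therefore
$$(2c)^n\,a_1\cdots a_n\ge\gamma^n.\tag{11}$$
Set $K(u,v)=ca_h$ when $v$ has level $h$ and $u$ is its parent. All other entries are zero.

**Verification.** Property 1 is clear. By (10), the $w$-weighted row and column sums are at most $2cC$, so $K\in\mathcal S_w$.

If $v,v'$ are the children of $u$, then $|(Kx)(u)|^p\le c^p2^{p-1}(|x(v)|^p+|x(v')|^p)$. Summing over $u$ gives $\|K\|_p\le c\,2^{1-1/p}<1$.

At a vertex of level $n+1$, the row sum of $K^n$ is the left side of (11). This proves property 3.

Finally, let $\tau$ be the last time before the upper copy in $\mathcal T_{j+1}$, and let $n=2^j$. Start the homogeneous equation from $x(k)=1$ for $k\le\tau$. At the root of $\mathcal T_{j+1}$ the solution equals
$$(2c)^na_na_{n+1}\cdots a_{2n-1}=(2c)^na_1\cdots a_n\ge\gamma^n .$$
Letting $j\to\infty$ proves property 4. ∎

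## 4. Proof of Theorem B

The next lemma is a version of the auxiliary weights used in [GL].

**Lemma 5.** *If $w$ is admissible and $\delta>0$, there are an admissible weight $v$ and $c>0$ with*
$$cw\le v\le\min(w,\ 1+\delta w).$$

*Proof.* If $w$ is bounded, take $v=1$. Otherwise choose $s$ with $w(s)\ge(1+\delta)/\delta$, and then $\varepsilon>0$ with $e^{\varepsilon s}\le1+\delta$. With $\rho=\log w$, put
$$\log v(t)=\int_0^t\min(\rho'(u),\varepsilon)\,du .$$
Then $v$ is admissible and $v\le w$. Since $\rho'\le\varepsilon$ eventually, $w/v$ is bounded. For $t\le s$ we have $v(t)\le1+\delta$. For $t>s$ we have $v(t)\le(1+\delta)w(t)/w(s)\le\delta w(t)$. ∎

Write $r_p$ for the spectral radius on $\ell^p$, and $r_{\mathcal A}$ for the spectral radius in $\mathcal A_w$.

**Suppose (D) holds.** By Schur's test, every $A\in\mathcal A_w$ satisfies (8) with $J=[0,1]$ and $M=\|A\|_{\mathcal A_w}$. Proposition 2 gives (b).

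A matrix in $\mathcal A_w$ is invertible on $\ell^p$ if and only if it is bounded below on $\ell^p$ and its transpose is bounded below on $\ell^{p'}$. Indeed, one of these two operators is the Banach adjoint of the other. Applying (b) to $zI-A$ and its transpose gives (c).

Now let $w$ be admissible. With $v$ from Lemma 5, $\|\cdot\|_{\mathcal A_v}$ is an equivalent algebra norm on $\mathcal A_w$. Hence
$$r_{\mathcal A}(A)\le\|A\|_{\mathcal A_v}\le\max(\|A\|_1,\|A\|_\infty)+\delta\|A\|_{\mathcal A_w}.$$
Let $\delta\to0$, apply the result to $A^n$, and take $n$-th roots. Together with (c), this yields
$$r_{\mathcal A}(A)\le\max(r_1(A),r_\infty(A))=r_2(A).$$

If $A$ is bounded below on some $\ell^p$, it is bounded below on $\ell^2$. Then $H=I-A^*A/\|A\|_2^2$ satisfies $r_{\mathcal A}(H)\le\|H\|_2<1$. So $A^*A$ is invertible in $\mathcal A_w$, and $(A^*A)^{-1}A^*\in\mathcal A_w$ is a left inverse of $A$. This proves (f) and (d), and (d) implies (e).

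**Suppose (D) fails.** Take distinct points $i_1,i_2,\dots\in\Lambda$ with $d(i_n,i_{n+1})\le b$. The weight $w(bt)$ also fails (D), because $bN_j\le N_{j+1}$ for large $j$. Apply Proposition 4 to this weight with $p=2$. Transfer $K$ to the points $i_n$ and extend it by zero. Then $K\in\mathcal A_w$ and
$$r_2(K)<1<r_\infty(K),$$
so (c) fails.

The matrix $I-K$ is invertible on $\ell^2$. The inverses of its finite blocks are the blocks of $\sum_nK^n$. Their $\ell^\infty$ norms are unbounded, by positivity and property 3. Thus $I-K$ is not bounded below on $\ell^\infty$, and (b), (d) and (f) fail.

Pták's inequality [Pt] states that $r(a)^2\le r(aa^*)$ in every symmetric Banach $*$-algebra. By property 1, $KK^*$ is diagonal. So, for admissible $w$,
$$r_{\mathcal A}(KK^*)=\|K\|_2^2<1<r_\infty(K)^2\le r_{\mathcal A}(K)^2 .$$
Hence (e) fails. ∎

## 5. Proof of Theorem A

We first relate UAS to bounded inputs. Relations of this kind are classical (compare [EM]); we prove the version we need.

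**Proposition 6.** *Let $w$ be an unbounded weight and $K\in\mathcal R_w$. Then (1) is UAS if and only if it is $(\infty,\infty)$-stable. If this holds and $w$ is admissible, there is $C$ such that every solution of (1) for $n>\tau\ge0$ with bounded history satisfies*
$$|x(n)|\le C\Big(\frac{\sup_{k\le\tau}|x(k)|}{w(n-\tau)}+\max_{\tau<k\le n}\frac{|f(k)|}{w(n-k)}\Big).\tag{12}$$

*Proof.* Let $M$ bound the weighted row sums of $K$.

Assume UAS, and fix $N$ with $\eta(N)\le\frac12$. Let $x=Rf$ with $\|f\|_\infty\le1$. In $N$ steps from zero history, this input produces values of norm at most $C_N=1+M+\dots+M^{N-1}$. For $n>N$, superposition at time $n-N$ gives
$$|x(n)|\le\tfrac12\max_{k\le n-N}|x(k)|+C_N .$$
By induction, $\|x\|_\infty\le2C_N$.

Conversely, let $G=\|R\|_\infty<\infty$, and first assume that $w$ is admissible. Take $v$ from Lemma 5, with $GM\delta\le\frac12$. Fix $n>\tau$ and put $\Phi=\sup_{k\le\tau}|x(k)|$. Define $y(k)=x(k)/v(n-k)$ for $\tau<k\le n$, and $y(k)=0$ for $k\le\tau$. Let $Y=\max_{k\le n}|y(k)|$. For $\tau<i\le n$,
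$$(Ty)(i)=\sum_{\tau<k<i}K(i,k)\Big(\frac{v(n-k)}{v(n-i)}-1\Big)y(k)+\frac{\sum_{k\le\tau}K(i,k)x(k)+f(i)}{v(n-i)} .$$
Submultiplicativity of $v$ gives
$$0\le\frac{v(n-k)}{v(n-i)}-1\le\delta w(i-k),\qquad v(n-i)\,w(i-\tau)\ge v(n-\tau).$$
Consequently
$$Y\le G\Big(M\delta Y+\frac{M\Phi}{v(n-\tau)}+\max_{\tau<i\le n}\frac{|f(i)|}{v(n-i)}\Big).$$
Absorb the first term into the left side. Since $|x(n)|\le Y$ and $v\ge cw$, we obtain (12), and hence UAS.

For a general unbounded $w$, choose $0=t_0<t_1<\cdots$ with $w(t_i)\ge e^i$ and with gaps increasing to infinity. Let $\rho$ be piecewise linear with $\rho(t_i)=i$. Then $e^\rho$ is an unbounded admissible weight and $e^\rho\le e\,w$. The previous case applies to it. ∎

**Proof of Theorem A.** Assume (D); then $w$ is unbounded. If $K\in\mathcal S_w$, Schur's test gives (8) for $T$ with $J=[0,1]$. Corollary 3 and Proposition 6 give (b).

For (c), let $0\le K\in\mathcal R_w$ and suppose $R$ is bounded on $\ell^p$. Entrywise, $R=\sum_jK^j$ and $0\le(j+1)K^j\le R^2$. So $K$ is bounded on $\ell^p$, and $\|K^j\|_p<1$ for some $j$.

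Since $K$ is also bounded on $\ell^\infty$, the Riesz–Thorin theorem gives $\|K^j\|_r<1$ for some finite $r>p$. Thus (1) is $(r,r)$-stable. For $r\le s\le\infty$, positivity and interpolation give
$$\|K-K_{[n]}\|_s\le\|K\|_p^{p/s}\big(M/w(n)\big)^{1-p/s}\le C\,w(n)^{-(1-p/r)} .$$
The weight $w^{1-p/r}$ satisfies (D). Corollary 3 with $J=[0,1/r]$ gives $(\infty,\infty)$-stability, and Proposition 6 gives UAS.

If (D) fails, Proposition 4 proves the last assertion of the theorem. That example violates both (b) and (c). ∎

## 6. Proof of Theorem C

Here $w(t)=(1+t)^\alpha$. By Proposition 6, UAS is the same as $(\infty,\infty)$-stability. Let $M$ bound the weighted row sums of $K$. When (1) is $(p,q)$-stable, put $G=\|R\|_{\ell^p\to\ell^q}$.

### 6.1 Part (i): sufficiency

The case $p=\infty$ is Proposition 6. For $p<\infty$ we may assume $\alpha=1/p$.

Let $x=Rf$ with $\|f\|_\infty\le1$. It suffices to bound $Y=|x(n)|$ at those times $n$ for which $|x(n)|=\max_{k\le n}|x(k)|$. For $k\le n$, put $\chi_N(k)=(1-(n-k)/N)_+$. On $[1,n]$ we have $T(\chi_Nx)=\chi_Nf+h_N$, where
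$$h_N(i)=\sum_{k<i}K(i,k)\big(\chi_N(i)-\chi_N(k)\big)x(k).$$
Since $\min(1,s/N)\le(s/N)^\alpha$, we obtain
$$x(n)=\big(R(\chi_Nf+h_N)\big)(n),\qquad|h_N|\le MYN^{-1/p}\,\mathbf 1_{(n-N,n]}.\tag{13}$$

**The case $p>1$.** Average (13) over $N=2,4,\dots,2^L$. The average $h$ of the $h_N$ satisfies
$$|h(n-s)|\le C_pMYL^{-1}(1+s)^{-1/p},$$
and vanishes for $s\ge2^L$. Hence
$$Y\le G\big(2^{L/p}+C_p'ML^{1/p-1}Y\big).$$
A sufficiently large fixed $L$ bounds $Y$.

**The case $p=1$, $q<\infty$.** Let $\Gamma(N)$ be the supremum of $|(Rh)(n)|$ over all $n$ and all $h$ with $|h|\le1$ supported in $I=(n-N,n]\cap\mathbb N$. By (13),
$$Y\le\Gamma(N)(1+MY/N).$$
So it suffices to prove that $\Gamma(N)=o(N)$.

Fix such $n$ and $h$. All indices below lie in $I$. Put $r(j,k)=R(j,k)h(k)$, so that $\|r(\cdot,k)\|_q\le G$. For an integer $m\ge1$, put
$$\phi(s)=(1-s/m)_+,\qquad y(j)=\sum_{k\le j}\phi(j-k)r(j,k).$$
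Then $|y(n)|\le Gm$. Also $Ty=h+e$ on $I$, where
$$e(i)=\sum_{k\le j<i}\big(\phi(i-k)-\phi(j-k)\big)K(i,j)r(j,k).$$
Therefore $|(Rh)(n)|\le Gm+G\|e\|_1$, and
$$\|e\|_1\le\sum_{j<i}|K(i,j)|\min(i-j,m)\,a(j),\qquad a(j)=\frac1m\sum_{j-m<k\le j}|r(j,k)|.\tag{14}$$
Here $a(j)\le G$. Hölder's inequality in $j$ gives $\sum_ja(j)\le GNm^{-1/q}$.

Given $L\in\mathbb N$, put $s_0=1$. For $1\le l\le L$, choose an integer $m_l\ge(Ls_{l-1})^q$ and put $s_l=Lm_l$. We have $\sum_{j<i}|K(i,j)|(i-j)\le MN$. So, for some $l$, the pairs with $s_{l-1}<i-j\le s_l$ contribute at most $MN/L$ to this sum. Take $m=m_l$ and split (14) into three ranges.

- The pairs with $i-j\le s_{l-1}$ contribute at most $Ms_{l-1}\sum_ja(j)\le GMN/L$.
- The pairs with $s_{l-1}<i-j\le s_l$ contribute at most $GMN/L$.
- The remaining pairs satisfy $m\le(i-j)/L$, and contribute at most $GMN/L$.

Thus $\Gamma(N)\le Gm_L+3G^2MN/L$. Since $L$ is arbitrary, $\Gamma(N)=o(N)$.

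### 6.2 Part (i): necessity

Let $\alpha<1/p$. We construct a scalar $K\in\mathcal R_w$ that is $(p,p)$-stable, hence $(p,q)$-stable, but not $(\infty,\infty)$-stable.

Choose an integer $m\ge3$ so large that $b:=m^{1/p}/4>1$ and $5m^{\alpha-1/p}<1$. In $\mathbb R^m$ define two column vectors and two row vectors:
$$g=(1,\dots,1)^{\mathsf T},\qquad\xi=e_1+be_2,\qquad\psi=g^{\mathsf T}/m,\qquad\zeta=e_2^{\mathsf T}/b+e_m^{\mathsf T}/m .$$
Let $S$ be the unit lower triangular matrix with columns
$$Se_m=e_m,\quad Se_k=e_k-e_m\ \ (3\le k<m),\quad Se_2=e_2+(m/b-1)e_m,\quad Se_1=g-b\,Se_2 .$$
Direct computation gives
$$S\xi=g,\qquad\psi S=\zeta,\qquad\psi g=\zeta\xi=1.$$
The rank-one matrices $\xi\psi$ and $g\zeta$ satisfy
$$\|\xi\psi\|_p\le2b\,m^{-1/p}=\tfrac12,\qquad\|g\zeta\|_\infty=\frac1b+\frac1m\le5m^{-1/p}.\tag{15}$$

Write $g_h,\xi_h,\psi_h,\zeta_h$ for the $h$-th Kronecker powers of these vectors. Put $T_0=R_0=(1)$ and
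$$T_{h+1}=I_m\otimes T_h+(S-I_m)\otimes g_h\zeta_h,\qquad R_{h+1}=I_m\otimes R_h+(S^{-1}-I_m)\otimes\xi_h\psi_h .$$
These matrices are unit lower triangular. By induction,
$$T_h\xi_h=g_h,\qquad\psi_hT_h=\zeta_h,\qquad T_hR_h=I.$$
Indeed, the three inductive steps are
$$T_{h+1}\xi_{h+1}=\xi\otimes g_h+(g-\xi)\otimes g_h,\qquad\psi_{h+1}T_{h+1}=\psi\otimes\zeta_h+(\zeta-\psi)\otimes\zeta_h,$$
$$T_{h+1}R_{h+1}=I+\big[(S^{-1}-I)+(S-I)+(S-I)(S^{-1}-I)\big]\otimes g_h\psi_h=I .$$

By (15), $\|R_{h+1}\|_p\le\|R_h\|_p+2^{-h}\|S^{-1}-I\|_p$. Hence $\sup_h\|R_h\|_p<\infty$.

The matrix $T_{h+1}$ has size $m^{h+1}$. So its largest $w$-weighted row sum exceeds that of $T_h$ by at most
$$\|S-I\|_\infty\,m^{\alpha(h+1)}\big(5m^{-1/p}\big)^h,$$
which is summable in $h$.

Therefore $K=I-\bigoplus_hT_h$ lies in $\mathcal R_w$ and is $(p,p)$-stable. But $\|R_hg_h\|_\infty=\|\xi_h\|_\infty=b^h$, so the response to the constant input 1 is unbounded.

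### 6.3 Part (ii)

For $q=\infty$, use Proposition 6. For $q<\infty$ and $\alpha q>1$, estimate (12) gives
$$\|Rf\|_q^q\le C\sum_n\sum_{k\le n}\frac{|f(k)|^q}{w(n-k)^q}\le C'\|f\|_q^q\le C'\|f\|_p^q .$$

For $\alpha q\le1$, put $K(n,1)=n^{-\alpha}$ for $n\ge2$, and let all other entries vanish. This kernel lies in $\mathcal R_w$ and is UAS. Its response to the unit impulse at time 1 is $(n^{-\alpha})\notin\ell^q$.

### 6.4 Part (iii)

Theorem A and Proposition 6 cover $p=q$. They also show that UAS implies $(p,p)$-stability, hence $(p,q)$-stability. It remains to study the converse when $\sigma:=1/p-1/q$ lies in $(0,1)$.

Let $\alpha\ge\sigma$, and assume $(p,q)$-stability. Restrict $T$ to an arbitrary finite initial interval. Put
$$\phi(s)=(N-|s|)_+,\qquad u_i(t)=\phi(i-t)/\|\phi\|_p\qquad(t\in\mathbb Z).$$
We have $\|\phi\|_p\ge N^{1+1/p}/2$ and $\|\phi(\cdot+1)-\phi\|_p=(2N)^{1/p}$. Hence $\|u_i-u_j\|_p\le4\min(1,|i-j|/N)$.

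For any vector $x$, the vector $y_t(i)=u_i(t)x(i)$ has at most $2N$ nonzero entries. Therefore
$$\|y_t\|_p\le(2N)^\sigma\|y_t\|_q\le2GN^\sigma\|Ty_t\|_p .$$
Take the $\ell^p$ norm in $t$ and use identity (7) with $B=T$. This gives
$$\|x\|_p\le2GN^\sigma\|Tx\|_p+8G\|z_N\|_p,\qquad z_N(i)=\sum_{j<i}|K(i,j)|\,N^\sigma\min\Big(1,\frac{i-j}N\Big)|x(j)|.$$

Because $0<\sigma<1$, we have $\sum_{l\ge1}2^{l\sigma}\min(1,s2^{-l})\le C_\sigma s^\sigma$. The $z_N$ are nonnegative, so Schur's test gives
$$\sum_l\|z_{2^l}\|_p^p\le\Big\|\sum_lz_{2^l}\Big\|_p^p\le C^p\|x\|_p^p .$$
Thus some $l\le L$ satisfies $\|z_{2^l}\|_p\le CL^{-1/p}\|x\|_p$. For a large fixed $L$, we conclude that $\|x\|_p\le4G\,2^{L\sigma}\|Tx\|_p$, uniformly in the interval. So (1) is $(p,p)$-stable, and it is UAS by Theorem A.

If $\alpha<\sigma$, choose $\beta\in(\alpha,\sigma)$. Put $K(n,k)=a_{n-k}$, where
$$1-\sum_{j\ge1}a_jz^j=(1-z)^\beta .$$
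Then $a_j=O(j^{-1-\beta})$, so $K\in\mathcal S_w$. The operator $R$ is convolution with a sequence that is $O(j^{\beta-1})$, and therefore lies in $\ell^{1/(1-\sigma)}$. Young's inequality gives $(p,q)$-stability. But $\sum a_j=1$, so constants solve the homogeneous equation, and UAS fails. ∎

## 7. Proof of Theorem D

Call a lower triangular matrix $A$ *exponential* if $|A(n,k)|\le Ce^{-\nu(n-k)}$ for some $C,\nu>0$. We use a standard conjugation argument.

**Fact.** *If $A$ is exponential and has a lower triangular inverse that is bounded on $\ell^\infty$, then that inverse is exponential.*

To see this, put $A_\varepsilon(n,k)=e^{\varepsilon(n-k)}A(n,k)$. Then $\|A_\varepsilon-A\|_\infty\to0$ as $\varepsilon\to0$. So for small $\varepsilon>0$, the finite sections of $A_\varepsilon$ have uniformly bounded inverses. The entries of these inverses are $e^{\varepsilon(n-k)}A^{-1}(n,k)$.

On sequences vanishing for $k\le0$, equation (5) has the form (1), after shifting the index of $f$. Let $K,T,R$ be the resulting matrices, with $K(n,k)=0$ for $k\le0$.

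Let $x$ solve the homogeneous equation (5) from time $\tau\ge0$, with history $\varphi=x_\tau$. Write $x=x^-+x^+$, where $x^-$ is supported on $k\le\tau$ and $x^+$ on $k>\tau$. Then
$$Tx^+=g,\qquad\text{where }g(n+1)=L(n)(x^-)_n\ \text{ for }n\ge\tau,\ \text{ and }g(k)=0\ \text{ for }k\le\tau .$$
As $\varphi$ ranges over the unit ball of $\mathcal B^0$, the history $(x^-)_n$ ranges over the unit ball of the range of $Q_{n-\tau}$. Hence (6) is equivalent to a uniform estimate
$$|g(n)|\le Ce^{-\nu(n-\tau)}\|\varphi\|.\tag{16}$$

Assume (6) and $(p,q)$-stability. Since $|K(n+1,k)|\le\|L(n)Q_{n-k}\|$, the matrix $T$ is exponential. By Theorem C(i) and Proposition 6, $R$ is bounded on $\ell^\infty$. By the Fact, $R$ is exponential. Now $x^+=Rg$ and (16) give UES.

Conversely, assume UES. Histories supported at the single time $\tau$ show that $R$ is exponential, which gives $(p,q)$-stability. The first step of the equation shows that $\sup_n\|L(n)\|<\infty$, so $T$ is bounded on $\ell^\infty$. By the Fact, applied to $R$, the matrix $T$ is exponential. Then $g=Tx^+$ satisfies (16), and (6) follows. ∎

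**Remark.** Problem 1 of [BK1] also asks about uniform stability in $\mathcal B^0$. That property is not determined by the input–output map and the sizes of the coefficients. Compare the equation $x(n+1)=x(n)+x(0)+f(n)$ from [BK1] with
$$x(n+1)=x(n)+(-1)^nx(0)+f(n).$$
They have the same input–output map, and their coefficients have the same absolute values. The first has the homogeneous solution $x(n)=n+1$, $n\ge0$. The second is uniformly stable, since its homogeneous solutions satisfy $|x(n)|\le|x(\tau)|+|x(0)|$.

## References

[ABK] A. Aldroubi, A. Baskakov, I. Krishtal, Slanted matrices, Banach frames, and sampling, *J. Funct. Anal.* 255 (2008).

[Ba] B. A. Barnes, The spectrum of integral operators on Lebesgue spaces, *J. Operator Theory* 18 (1987).

[Bas] A. G. Baskakov, Wiener's theorem and asymptotic estimates for elements of inverse matrices, *Funct. Anal. Appl.* 24 (1990).

[BK1] E. Braverman, I. M. Karabash, Bohl–Perron type stability theorems for linear difference equations with infinite delay, arXiv:1009.6163.

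[BK2] E. Braverman, I. M. Karabash, Structured stability radii and exponential stability tests for Volterra difference systems, arXiv:1210.3250.

[EM] S. Elaydi, S. Murakami, Uniform asymptotic stability in linear Volterra difference equations, *J. Difference Equ. Appl.* 3 (1998).

[GKW] I. Gohberg, M. A. Kaashoek, H. J. Woerdeman, The band method for positive and strictly contractive extension problems: an alternative version and new applications, *Integral Equations Operator Theory* 12 (1989).

[GL] K. Gröchenig, M. Leinert, Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices, *Trans. Amer. Math. Soc.* 358 (2006).

[Pr] H. Prokop, *Cache-Oblivious Algorithms*, Master's thesis, MIT, 1999.

[Pt] V. Pták, On the spectral radius in Banach algebras with involution, *Bull. London Math. Soc.* 2 (1970).

[Ri] C. E. Rickart, *General Theory of Banach Algebras*, Van Nostrand, 1960.

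[SS] C. E. Shin, Q. Sun, Stability of localized operators, *J. Funct. Anal.* 256 (2009).

[Su] Q. Sun, Wiener's lemma for infinite matrices, *Trans. Amer. Math. Soc.* 359 (2007).

[T1] R. Tessera, Left inverses of matrices with polynomial decay, *J. Funct. Anal.* 259 (2010); arXiv:0801.1532.

[T2] R. Tessera, The inclusion of the Schur algebra in $B(\ell^2)$ is not inverse-closed, *Monatsh. Math.* 164 (2011).
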